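\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{assum}{Assumption}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbf R}
\newcommand{\T}{\mathbf T}
\newcommand{\Z}{\mathbf Z}
\newcommand{\HO}{\mathcal H}
\newcommand{\F}{\mathcal F}
\newcommand{\cl}{\mathscr C_1}
\newcommand{\cu}{\mathscr C_2}
\newcommand{\e}{\epsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[Small ball constants for the H\"older semi-norm of SHE]{Small ball constants for the H\"older semi-norm of the stochastic heat equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the exact logarithmic asymptotics of the probability that a solution of the stochastic heat equation on the circle has a small space-time H\"older semi-norm. The noise coefficient need only be continuous in the solution variable, and it may vanish. The limit is a universal constant times an explicit integral of the coefficient. For elliptic coefficients we also obtain a variational formula for the spatial semi-norm, bounds of matching order without any continuity, and a sharp support theorem.
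\end{abstract}
\maketitle

\section{Introduction and Main results}

Let $\T=\R/\Z$, fix $T>0$, and put $D=[0,T]\times\T$. This paper concerns the stochastic heat equation
\begin{equation}\label{she}
\partial_tu=\tfrac12\partial_x^2u+\sigma(t,x,u)\,\dot W\quad\text{on }D,\qquad u(0,\cdot)=u_0 .
\end{equation}
Here $\dot W$ is a space-time white noise for a filtration $(\F_t)$, the profile $u_0$ is deterministic and continuous, and $\sigma$ is a Borel function. A solution is any continuous adapted mild solution in the sense of Walsh \cite{Wal}; uniqueness is never used. Two conditions on $\sigma$ will appear, and the main theorem needs only the first.

\begin{assum}\label{A1}
The map $b\mapsto\sigma(t,x,b)$ is continuous for each $(t,x)$. The difference $\sigma(t,x,b)-\sigma(t,x,0)$ is bounded on $D\times[-R,R]$ for each $R$, and $\sigma(\cdot,\cdot,0)\in L^{p_0}(D)$ for some $p_0>6$.
\end{assum}

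\begin{assum}\label{A2}
There are constants with $0<\cl\le|\sigma|\le\cu<\infty$.
\end{assum}

Every locally bounded $\sigma$ that is continuous in its third variable satisfies Assumption \ref{A1}.

Fix $0<\theta<\frac12$ and set
\[
\alpha=\tfrac12-\theta,\qquad p=3/\theta .
\]
Write $|x-y|$ for the distance on $\T$, and $\HO(g)=\sup_{x\ne y}|g(x)-g(y)|/|x-y|^\alpha$ for $g:\T\to\R$. The space-time H\"older semi-norm of $f:D\to\R$ is
\[
[f]_0=\sup_{(t,x)\ne(s,y)}\frac{|f(t,x)-f(s,y)|}{|x-y|^{\alpha}+|t-s|^{\alpha/2}} .
\]
Restricting the supremum to $t=s$ gives the \emph{spatial} semi-norm $[f]_1=\sup_t\HO(f(t,\cdot))$. Restricting it to $x=y$ gives the \emph{temporal} semi-norm $[f]_2$.

Foondun, Joseph and Kim \cite[Theorem 1.1]{FJK} treated coefficients that are uniformly elliptic and Lipschitz in $u$. When $\HO(u_0)$ is at most a certain fraction of $\e$, they proved for each $\eta>0$ that
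\begin{equation}\label{old}
C_1\exp\Big(-\frac{C_2T}{\e^{3/\theta+\eta}}\Big)\le P\big([u]_0\le\e\big)\le C_3\exp\Big(-\frac{C_4T}{\e^{3/\theta}|\log\e|^{3/2}}\Big).
\end{equation}
They removed $\eta$ for small Lipschitz constants, and both losses when $\sigma$ does not depend on $u$. They asked whether the orders match in general, whether ellipticity can be relaxed, and whether a small ball constant exists.

Related work deals with the sup norm. Athreya, Joseph and Mueller \cite{AJM} studied Lipschitz coefficients. Han \cite{Han} obtained bounds with different exponents for elliptic H\"older coefficients, and left the H\"older semi-norm as a question. Khoshnevisan, Kim and Mueller \cite{KKM} found a small ball constant for $t\mapsto u(t,x)$ on shrinking intervals, when the logarithm of the probability is $O(|\log\e|)$. Hu and Lee \cite{HL} proved two-sided space-time bounds in that regime. Small ball constants in H\"older norms are known for Brownian motion \cite{BR} and for one-parameter fractional processes \cite{LS}. We know of no earlier improvement of \eqref{old}.

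Our main theorem answers the three questions. As in \eqref{old}, the initial profile may depend on $\e$. We require that for some $a\in\R$,
\begin{equation}\label{init}
\lim_{\e\to0}\|u_0-a\|_\infty=0,\qquad \limsup_{\e\to0}\HO(u_0)/\e<1 .
\end{equation}

\begin{thm}\label{main}
There is a constant $\kappa_0\in(0,\infty)$, depending only on $\theta$, such that under Assumption \ref{A1} and \eqref{init} all solutions of \eqref{she} satisfy
\begin{equation}\label{formula}
\lim_{\e\to0}\e^{3/\theta}\log P\big([u]_0\le\e\big)=-\kappa_0\int_0^T\!\!\int_\T|\sigma(t,x,a)|^{3/\theta}\,dx\,dt .
\end{equation}
\end{thm}

The integral may be zero or infinite. For the parabolic Anderson model $\sigma(t,x,u)=u$, the limit is $-\kappa_0T|a|^{3/\theta}$. The number $1$ in \eqref{init} cannot be increased, since the event is empty when $\HO(u_0)>\e$.

\subsection{Results}
The next theorem is non-asymptotic. It removes both losses in \eqref{old} without any continuity of $\sigma$.

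\begin{thm}\label{order}
Let $0<\e<1$ and $i\in\{0,1,2\}$.
\begin{enumerate}[(a)]
\item If $|\sigma|\le\cu$ and $\HO(u_0)\le\varrho\e$ with $\varrho<1$, then for all $T>0$,
\[P\big([u]_i\le\e\big)\ge\exp\big(-C_1T\e^{-3/\theta}\big),\qquad C_1=C_1(\theta,\varrho,\cu).\]
\item Under Assumption \ref{A2}, for every $u_0$ and all $T\ge\e^{2/\theta}$,
\[P\big([u]_i\le\e\big)\le\exp\big(-C_2T\e^{-3/\theta}\big),\qquad C_2=C_2(\theta,\cl,\cu)>0.\]
\end{enumerate}
\end{thm}

The temporal semi-norm behaves like $[\,\cdot\,]_0$. The spatial one does not, because it lets the spatial mean of $u$ travel to a level where the noise is weakest. Its constant is the one asked for in \cite[Remark 1.5]{FJK}.

\begin{thm}\label{partial}
There are $\kappa_1,\kappa_2\in(0,\infty)$, depending only on $\theta$, such that the following hold under \eqref{init}.
\begin{enumerate}[(a)]
\item Under Assumption \ref{A1}, formula \eqref{formula} holds for $[u]_2$ with $\kappa_2$ in place of $\kappa_0$.
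\item If $\sigma$ satisfies Assumption \ref{A2} and is uniformly continuous on $D\times\R$, then
\[
\lim_{\e\to0}\e^{3/\theta}\log P\big([u]_1\le\e\big)=-\kappa_1\int_0^T\inf_{b\in\R}\int_\T|\sigma(t,x,b)|^{3/\theta}\,dx\,dt .
\]
\end{enumerate}
\end{thm}

\begin{rem}
The $\kappa_i$ are the small ball constants of one Gaussian field (Lemma \ref{kappa}). We do not compute their numerical values.
\end{rem}

The proofs have three ingredients. The first is the case of a deterministic coefficient. There we use Gaussian correlation to discard smoother fields, an idea of Li \cite{Li}, together with subadditivity as in \cite{LS}. The passage to variable coefficients is modelled on the Birman--Solomyak proof of Weyl's law \cite{BS}.

The second is a comparison inequality, Proposition \ref{comp}. When a random integrand is within a factor $1\pm\eta$ of a deterministic one, it compares the probabilities of convex sets at the price of a power $1+O(\eta)$. Its proof combines the convexity argument of Hajek \cite{Haj} with the logarithmic transformation of Fleming \cite{Fle}.

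This comparison says nothing where $\sigma$ is close to zero. The third ingredient, Proposition \ref{deg}, covers that region by a lower bound valid for every bounded predictable integrand.

{\bf Plan:} Section \ref{s:pre} collects the tools, and Section \ref{s:gauss} treats deterministic coefficients. Upper and lower bounds are proved in Sections \ref{s:up} and \ref{s:low}. Theorems \ref{main} and \ref{partial}(a) are deduced in Section \ref{s:main}. Section \ref{s:ext} contains the support theorem.

{\bf Notation:} Constants $C$ may change between lines and never depend on $\e$. For $z=(t,x)$ put $|z|=\max(|t|^{1/2},|x|)$, and let $B(z,r)$ be the corresponding ball. A \emph{square of side $\ell$} is a set $[t,t+\ell^2]\times[x,x+\ell]$. We write $[f]_{i,E}$ for the semi-norms on a set $E$, and $|f|_{\beta,E}=\sup_{z\ne z'\in E}|f(z)-f(z')|/|z-z'|^\beta$. The set is omitted when $E=D$. Note that $[f]_i\le|f|_\alpha$. Finally, $\|\cdot\|_r$ is the norm of $L^r(D)$, and
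\[
\delta=\e^{1/\theta},\qquad\gamma=\alpha/2,\qquad q=3/(\tfrac12-\gamma)\in(6,p).
\]

\section{Preliminaries}\label{s:pre}

Let $\Gamma_0(t,x)=(2\pi t)^{-1/2}e^{-x^2/2t}\one_{t>0}$ and $\Gamma(t,x)=G_t(x)=\sum_{j\in\Z}\Gamma_0(t,x+j)$. Put $Gu_0(t,x)=(G_t*u_0)(x)$. For predictable $\phi$ define the noise term
\[
N^\phi(z)=\int_D\Gamma(z-\zeta)\phi(\zeta)\,W(d\zeta).
\]
Equation \eqref{she} means $u=Gu_0+N^{\sigma(\cdot,u)}$. Convolution does not increase $\HO$, and a Brownian increment over time $t$ has $\alpha$-th absolute moment at most $t^{\alpha/2}$. Hence
\begin{equation}\label{flow}
[Gu_0]_0\le\HO(u_0).
\end{equation}

We use the following known results. In the first two, $X$ is a centered Gaussian vector in a separable Banach space, and $K,K'$ are closed symmetric convex sets.
\begin{itemize}
\item \emph{Gaussian correlation} \cite{Roy}: $P(X\in K\cap K')\ge P(X\in K)P(X\in K')$.
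\item \emph{Anderson's inequality} \cite{And}: $P(X+k\in K)\le P(X\in K)$ for deterministic $k$. In particular, $P(N^v\in K)$ decreases when a deterministic $|v|$ is increased.
\item \emph{Pr\'ekopa's theorem} \cite{Pre}: marginals of log-concave functions are log-concave.
\item \emph{Girsanov's theorem}: call a predictable $\beta$ \emph{admissible} if $\|\beta\|_2^2\le B$ for a constant $B$. Under $dP^\beta=\exp(\int\beta\,dW-\frac12\|\beta\|_2^2)\,dP$, the field $\dot W-\beta$ is an $(\F_t)$-white noise.
\end{itemize}
As in \cite{AJM,FJK}, we undo a change of measure by H\"older's inequality:
\begin{equation}\label{gir}
P(E)\ge P^\beta(E)^s\exp\Big(-\frac{sB}{2(s-1)}\Big),\qquad s>1 .
\end{equation}

\subsection{Gaussian estimates}

\begin{lem}\label{ker}
Let $s>6$, and let $v\in L^s(D)$ be extended by zero. If $z,z'\in D$ and $|z-z'|\le r$, then
\[
\int_D|\Gamma(z-\zeta)-\Gamma(z'-\zeta)|^2v(\zeta)^2\,d\zeta\le C(s,T)\,r\sup_{R\ge r}\Big(R^{-3}\int_{B(z,R)}|v|^s\Big)^{2/s}.
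\]
\end{lem}
\begin{proof}
The kernel $\Gamma_0$ is smooth off the origin and parabolically homogeneous of degree $-1$, and $\Gamma-\Gamma_0$ is smooth for $|x|<1$. Hence $\Gamma(z)\le C|z|^{-1}$, and the difference in the integral is at most $Cr|z-\zeta|^{-2}$ outside $B(z,2r)$.

Let $V$ denote the supremum, and recall that $|B(z,R)|\le CR^3$. Since $2s/(s-2)<3$, H\"older's inequality bounds the integral over $B(z,2r)$ by $CrV$. The annulus $2^jr<|z-\zeta|\le2^{j+1}r$ contributes at most $Cr^2(2^jr)^{-4}(2^jr)^3V$. Sum over $j\ge1$.
\end{proof}

By Burkholder's inequality and Kolmogorov's criterion, $N^\phi$ therefore has a continuous version whenever $|\phi|$ is bounded by a deterministic element of $L^s(D)$ with $s>6$.

The next lemma is a weighted form of a classical dyadic argument; compare \cite{Sto}.

\begin{lem}\label{chain}
Let $X$ be a continuous centered Gaussian field on a compact rectangle $E\subset\R^2$, and let $0<\beta'<\beta\le1$. Suppose $m$ is measurable and $\operatorname{Var}(X(z)-X(z'))^{1/2}\le r^\beta m(\zeta)$ whenever $z,z',\zeta\in E$ and $|z-z'|,|z-\zeta|\le r$. Then, for all $\e>0$,
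\[
-\log P\big(|X|_{\beta',E}\le\e\big)\le C(E,\beta,\beta')\int_E(m/\e)^{3/(\beta-\beta')}.
\]
\end{lem}
\begin{proof}
For $n\ge0$, cut $E$ into $4^n\times2^n$ congruent cells, with $4^n$ in the time direction. They have diameter $r_n=2^{-n}r_0$ and area $cr_n^3$. Suppose that for every $n$ the increment of $X$ along each edge of each cell is at most $\e r_n^{\beta'}$ in absolute value. Then Kolmogorov's chaining gives $|X|_{\beta',E}\le C\e$.

Let $g(y)=-\log P(|\mathcal N|\le y)$, where $\mathcal N$ is standard normal. Apply Gaussian correlation, and average the variance bound over $\zeta$ in each cell. Minus the logarithm of the probability of the above event is then at most
\[
C\int_E\sum_{n\ge0}r_n^{-3}\,g\big(\e r_n^{\beta'-\beta}/m(\zeta)\big)\,d\zeta .
\]
The function $g$ grows logarithmically at $0$ and has Gaussian decay at infinity. So $\sum_{n\in\Z}2^{3n}g(y2^{n\nu})\le C_\nu y^{-3/\nu}$ for $y,\nu>0$. Take $\nu=\beta-\beta'$ and rescale $\e$.
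\end{proof}

\begin{lem}\label{clr}
For deterministic $v\in L^p(D)$ and all $\e>0$, with $C=C(\theta,T)$,
\[
-\log P\big([N^v]_0\le\e\big)\le C\e^{-p}\|v\|_p^p,\qquad
-\log P\big(\|N^v\|_\infty+|N^v|_\gamma\le\e\big)\le C\e^{-q}\|v\|_p^q .
\]
\end{lem}
\begin{proof}
Lift $N^v$ periodically to $[0,T]\times[0,2]$. Let $\mathcal M$ be the Hardy--Littlewood maximal operator for parabolic balls. By Lemma \ref{ker} with $s=q$, Lemma \ref{chain} applies with $\beta=\frac12$ and $m=C(\mathcal M|v|^q)^{1/q}$. Since $p>q$, the maximal inequality gives $\|m\|_q\le C\|m\|_p\le C\|v\|_p$. Take $\beta'=\alpha$ and $\beta'=\gamma$ in turn, and note that $\|N^v\|_\infty\le T^{\gamma/2}|N^v|_\gamma$.
\end{proof}

\subsection{A comparison inequality}
Let $v\ge0$ and $f_1,f_2,\dots$ be deterministic with $f_jv\in L^2(D)$, and let $c_j\in\R$. Put
\[
\mathcal E(\phi)=\Big\{\int_Df_j\phi\,dW\le c_j\ \text{ for all }j\Big\}.
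\]
By path continuity, any intersection of events $\{[k+N^\phi]_{i,E}\le c\}$ and $\{\|k+N^\phi\|_\infty\le c\}$ with deterministic continuous $k$ has this form.

\begin{prop}\label{comp}
Let $\lambda\ge1$ and let $\phi$ be predictable.
\begin{enumerate}[(a)]
\item If $v^2/\lambda\le\phi^2\le v^2$, then for every event $\mathcal A\in\F_T$,
\[P(\mathcal E(\phi)\cap\mathcal A)\ge P(\mathcal E(v))^\lambda\inf_\beta P^\beta(\mathcal A).\]
The infimum is over admissible $\beta$ that vanish on $\{v=0\}$.
\item If $v^2\le\phi^2\le\lambda v^2$, then $P(\mathcal E(\phi))\le P(\mathcal E(v))^{1/\lambda}$. This also holds conditionally on $\F_0$, and then the $c_j$ may be $\F_0$-measurable.
\end{enumerate}
\end{prop}
\begin{proof}
Fix $n$, and let $f=(f_1,\dots,f_n)^\top$ and $c=(c_1,\dots,c_n)^\top$. Define
\[
X_t=-c+\int_0^t\!\!\int_\T f\phi\,dW,\quad Y_t=\int_0^t\!\!\int_\T fv\,dW,\quad A_t=\int_\T ff^\top\phi^2\,dx,\quad B_t=\int_\T ff^\top v^2\,dx .
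\]
Let $\chi$ be smooth and convex, zero on $(-\infty,0]$, positive on $(0,\infty)$ and affine on $[1,\infty)$. For $m>0$ put
\[
\psi(y)=m\sum_{j\le n}\chi(y_j),\qquad V(t,y)=-\log Ee^{-\psi(y+Y_T-Y_t)} .
\]
By Pr\'ekopa's theorem $V$ is convex in $y$. It is smooth in $y$, and $|\nabla V|\le\sup|\nabla\psi|$. It is absolutely continuous in $t$, and the backward heat equation for $e^{-V}$ gives
\[
\partial_tV=-\tfrac12\tr(B\nabla^2V)+\tfrac12\langle B\nabla V,\nabla V\rangle .
\]
For $\mu>0$, the process $\beta=-\mu\phi\,\langle f,\nabla V(t,X_t)\rangle$ is admissible and vanishes where $v$ does. It\^o's formula yields
\[
e^{-\mu\psi(X_T)}=e^{-\mu V(0,-c)}\,\frac{dP^\beta}{dP}\,\exp\Big(\frac\mu2\int_0^T\!\big[\tr\big((B-A)\nabla^2V\big)+\langle(\mu A-B)\nabla V,\nabla V\rangle\big]dt\Big).
\]

In case (a) take $\mu=\lambda$. The matrices $B-A$ and $\mu A-B$ are positive semidefinite, so the last factor is at least $1$. Since $e^{-V(0,-c)}\ge P(\mathcal E(v))$, we get
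\[
E\big[e^{-\lambda\psi(X_T)};\mathcal A\big]\ge P(\mathcal E(v))^\lambda\inf_\beta P^\beta(\mathcal A).
\]
In case (b) take $\mu=1/\lambda$. Both matrices are negative semidefinite, so
\[
E\big[e^{-\psi(X_T)/\lambda}\,\big|\,\F_0\big]\le e^{-V(0,-c)/\lambda}.
\]
As $m\to\infty$, the function $e^{-\psi}$ decreases to the indicator of $(-\infty,0]^n$. In both cases let $m\to\infty$ and then $n\to\infty$.
\end{proof}

For $0<\eta<1$ put $\lambda_\eta=(1+\eta)^2/(1-\eta)^2$. Part (b) and Anderson's inequality show that if $\big||\phi|-v\big|\le\eta v$ and $k$ is deterministic and continuous, then
\begin{equation}\label{compup}
P\big([k+N^\phi]_i\le\e\big)\le P\big([N^{(1-\eta)v}]_i\le\e\big)^{1/\lambda_\eta}.
\end{equation}

\subsection{A common setting}\label{setting}
The exact asymptotics will be proved in the following setting. We are given a deterministic $v\ge0$ in $L^{p_0}(D)$ with $p_0>6$. We are also given uniformly bounded deterministic functions $\omega_r\ge0$, for $0<r\le1$, with $\|\omega_r\|_2\to0$ as $r\to0$. For each $\e$ we have a continuous field $w=k+N^\psi$, on a probability space that may depend on $\e$. Here $k$ is deterministic and continuous, $\psi$ is predictable, and
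\begin{equation}\label{near}
\lim_{\e\to0}\|k(0,\cdot)\|_\infty=0,\qquad \big||\psi(z)|-v(z)\big|\le\omega_r(z)\ \text{ whenever }|w(z)|\le r .
\end{equation}

Fix $r$ and let $\e$ be small. Let $\phi$ equal $\psi$ up to the first time at which $\|w(t,\cdot)\|_\infty=r$, and let it equal $v$ afterwards. Then $w=k+N^\phi$ up to that time. Consequently
\begin{equation}\label{stop}
\big||\phi|-v\big|\le\omega_r\ \text{ on }D,\qquad w=k+N^\phi\ \text{ on }\{\|w\|_\infty<r\}=\{\|k+N^\phi\|_\infty<r\}.
\end{equation}

\section{The Gaussian case}\label{s:gauss}

\begin{thm}\label{weyl}
There are $\kappa_0,\kappa_1,\kappa_2\in(0,\infty)$, depending only on $\theta$, such that for every deterministic $v\in L^{p_0}(D)$ with $p_0>6$,
\[
\lim_{\e\to0}\e^p\log P\big([N^v]_i\le\e\big)=-\kappa_i\|v\|_p^p,\qquad i=0,1,2 .
\]
\end{thm}

Fix $i$. For a continuous centered Gaussian field $X$ on $E$, let $\Psi^+(X,E)$ and $\Psi^-(X,E)$ be the upper and lower limits of $-\e^p\log P([X]_{i,E}\le\e)$ as $\e\to0$. Both are homogeneous of degree $p$ in $X$. Gaussian correlation gives, for jointly Gaussian $X,Y$ and $0<s<1$,
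\begin{equation}\label{tri}
\Psi^\pm(X+Y,E)\le(1-s)^{-p}\,\Psi^\pm(X,E)+s^{-p}\,\Psi^+(Y,E).
\end{equation}
Call $Y$ \emph{regular} on a rectangle $E$ if $\operatorname{Var}(Y(z)-Y(z'))\le C|z-z'|^2$ there. Lemma \ref{chain} with $\beta=1$ then gives $\Psi^+(Y,E)=0$. By \eqref{tri}, adding a regular field does not change $\Psi^\pm$. In particular, $N^v$ is regular on every rectangle at positive distance from the support of a bounded $v$.

Next suppose that any two points of $E$ at distance less than $r$ lie together in one of the sets $E_1,\dots,E_n\subset E$. Treating the remaining pairs with $|X|_{\gamma,E}$ and using Gaussian correlation, we get
\begin{equation}\label{cover}
P\big([X]_{i,E}\le\e\big)\ge P\big(|X|_{\gamma,E}\le\e r^{\alpha-\gamma}\big)\prod_jP\big([X]_{i,E_j}\le\e\big).
\end{equation}

Extend $W$ from $[0,T]\times[0,1)$ to a white noise on $\R^2$, and consider the stationary pinned string of Mueller and Tribe \cite{MT},
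\[
Z(z)=\int_{\R^2}\big[\Gamma_0(z-\zeta)-\Gamma_0(-\zeta)\big]W(d\zeta).
\]
It has stationary increments, with variance at most $C|z-z'|$. The field $Z(\ell^2t,\ell x)$ has the law of $\ell^{1/2}Z$.

\begin{lem}\label{kappa}
Let $F(\e)=-\log P([Z]_{i,[0,1]^2}\le\e)$. The limit $\kappa_i=\lim_{\e\to0}\e^pF(\e)$ exists and is finite, and $\Psi^\pm(Z,Q)=\kappa_i|Q|$ for every square $Q$.
\end{lem}
\begin{proof}
Lemma \ref{chain} gives $F(\e)\le C\e^{-p}$. By scaling, the analogue of $F(\e)$ for a square of side $\ell$ is $F(\e\ell^{-\theta})$. So only the existence of the limit needs proof.

Fix $\e_0>0$ and $0<\eta<1$, and let $\ell=(\e/\e_0)^{1/\theta}$. Take the squares of side $\ell$ with lower left corner in $(1-\eta)(\ell^2\Z\times\ell\Z)$, and intersect them with $[0,1]^2$. There are $(1+o(1))(1-\eta)^{-2}\ell^{-3}$ nonempty intersections, and \eqref{cover} applies with $r=\eta\ell$. Since $\e\ell^{\alpha-\gamma}=\e_0\ell^{3/q}$, Lemma \ref{chain} gives
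\[
F(\e)\le\big[(1+o(1))(1-\eta)^{-2}F(\e_0)+C_\eta\e_0^{-q}\big]\ell^{-3}.
\]
As $\ell^{-3}=(\e_0/\e)^p$, it follows that
\[
\limsup_{\e\to0}\e^pF(\e)\le(1-\eta)^{-2}\e_0^pF(\e_0)+C_\eta\e_0^{p-q}.
\]
Let $\e_0\to0$ along a sequence attaining the lower limit, and then let $\eta\to0$.
\end{proof}

\begin{lem}\label{pos}
For $c>0$ there is $C=C(\theta,c)>0$ such that $P([N^c]_i\le\e)\le\exp(-CT\e^{-p})$ whenever $\e<1$ and $T\ge\delta^2$.
\end{lem}
\begin{proof}
Take a nonzero $\psi_0\in C_c^\infty((0,1)^2)$ and let $\psi=\partial_t\partial_x\psi_0$. The set $D$ contains at least $T\delta^{-3}/4$ squares $Q$ of side $\delta$ with disjoint interiors. Let $\psi_Q$ be $\psi$ translated and rescaled to $Q$. The stochastic Fubini theorem gives
\[
c\int\psi_Q\,dW=-\int_QN^c\,\big(\partial_t+\tfrac12\partial_x^2\big)\psi_Q .
\]
The function $(\partial_t+\frac12\partial_x^2)\psi_Q$ is $O(\delta^{-2})$. It integrates to zero in $x$ for each $t$, and in $t$ for each $x$. So for each of the three values of $i$, the bound $[N^c]_i\le\e$ makes the right side $O(\e\delta^{1+\alpha})=O(\delta^{3/2})$. The left sides are independent centered Gaussian variables whose variance is a fixed multiple of $\delta^3$.
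\end{proof}

\begin{proof}[Proof of Theorem \ref{weyl}]
All squares below lie in $(0,T)\times(0,1)$ and have side less than $\frac12$. If $Q$ lies in the interior of $Q'$, then $N^{\one_{Q'}}-Z$ is regular on $Q$. Indeed, $\Gamma-\Gamma_0$ is smooth for $|x|<1$, and the noise outside $Q'$ contributes at most $C|z-z'|^2\int_{|\zeta|>c}|\zeta|^{-4}d\zeta$ to the variance of an increment. Therefore
\begin{equation}\label{loc}
\Psi^\pm(N^{\one_{Q'}},Q)=\kappa_i|Q| .
\end{equation}

First let $v=\sum_jc_j\one_{Q_j}$ for finitely many disjoint closed squares. Put $N_j=c_jN^{\one_{Q_j}}$. Choose concentric squares $Q_j^-,Q_j^+$, slightly smaller and slightly larger than $Q_j$, with the $Q_j^+$ disjoint. The $N_j$ are independent, and $N^v-N_j$ is regular on $Q_j^+$. By Gaussian correlation, for $s>0$,
\[
\prod_jP\big([N_j]_{i,Q_j^-}\le(1+s)\e\big)\ge P\big([N^v]_i\le\e\big)\prod_jP\big([N^v-N_j]_{i,Q_j^-}\le s\e\big).
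\]
Using \eqref{loc} and letting $s\to0$ gives $\Psi^-(N^v,D)\ge\kappa_i\sum_j|c_j|^p|Q_j^-|$.

For the opposite bound, cover $D$ by the relative interiors of the $Q_j^+$ and of finitely many closed rectangles that miss $\bigcup_jQ_j$. Apply \eqref{cover} with a Lebesgue number $r$ of this cover. The first factor is $\exp(-O(\e^{-q}))$ by Lemma \ref{clr}, and $N^v$ is regular on the additional rectangles. Hence
\[
\Psi^+(N^v,D)\le\sum_j\Psi^+(N_j,Q_j^+)\le\kappa_i\sum_j|c_j|^p|Q_j^+| .
\]
In the last step we enlarged $Q_j$ beyond $Q_j^+$ by Anderson's inequality and used \eqref{loc}. Letting $Q_j^\pm\to Q_j$ proves the formula for this $v$.

Such step functions are dense in $L^p(D)$. By \eqref{tri} and Lemma \ref{clr}, both maps $v\mapsto\Psi^\pm(N^v,D)$ are continuous on $L^p(D)$. So the formula holds on $L^p(D)$. If $v\notin L^p(D)$, compare with $\min(|v|,n)$ by Anderson's inequality and let $n\to\infty$. Here we use $\kappa_i>0$, which follows from Lemma \ref{pos}.
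\end{proof}

The spatial semi-norm also requires a bound on thin strips.

\begin{lem}\label{strip}
Let $v=v(x)$ be continuous, and let $\ell=\ell(\e)\to0$ with $\ell/\delta^2\to\infty$. Then
\[
\pi_\e(v):=P\big([N^v]_{1,[0,\ell]\times\T}\le\e\big)\le\exp\Big(-(1-o(1))\,\kappa_1\ell\e^{-p}\int_\T|v|^p\Big).
\]
\end{lem}
\begin{proof}
Fix $0<\eta<1$ and put $s_j=j(1-\eta)\ell$. The interval $[0,\ell]$ and the intervals $[s_j+\eta\ell,s_j+\ell]$ with $j\ge1$ and $s_j\le T$ cover $[0,T]$. For $t\ge s_j$, the field $N^v(t,\cdot)$ is the sum of $G_{t-s_j}*N^v(s_j,\cdot)$ and a copy of $N^v$ started at time $s_j$. When $t\ge s_j+\eta\ell$, the smoothing of the heat kernel gives
\[
\HO\big(G_{t-s_j}*N^v(s_j,\cdot)\big)\le C(\eta\ell)^{-(\alpha-\gamma)/2}|N^v|_\gamma .
\]
Gaussian correlation and Lemma \ref{clr} now yield
\[
P\big([N^v]_1\le(1+\eta)\e\big)\ge\pi_\e(v)^{1+T/((1-\eta)\ell)}\exp\Big(-C_\eta\big(\e\ell^{(\alpha-\gamma)/2}\big)^{-q}\Big).
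\]
The last exponent is $-C_\eta\delta^{-3}(\delta^2/\ell)^{q(\alpha-\gamma)/2}=o(\e^{-p})$. Apply Theorem \ref{weyl} to the left side, and then let $\eta\to0$.
\end{proof}

\section{Upper bounds}\label{s:up}

\subsection{Upper bound in Theorem \ref{order}}
Proposition \ref{comp}(b) and Anderson's inequality give
\[
P([u]_i\le\e)\le P([N^{\cl}]_i\le\e)^{\cl^2/\cu^2}.
\]
Part (b) of Theorem \ref{order} follows from Lemma \ref{pos}.\qed

\subsection{The exact upper bound}

\begin{prop}\label{up}
In the setting of Section \ref{setting}, for $i\in\{0,2\}$,
\[\limsup_{\e\to0}\e^p\log P([w]_i\le\e)\le-\kappa_i\|v\|_p^p .\]
\end{prop}
\begin{proof}
Fix $r,\eta\in(0,1)$. If $[w]_i\le\e$, then $\|w\|_\infty\le\|k(0,\cdot)\|_\infty+T^{\alpha/2}\e<r$ for small $\e$. By \eqref{stop} it is enough to bound $P([k+N^\phi]_i\le\e)$.

We add a little noise so that \eqref{compup} applies. Let $W'$ be a white noise independent of $\F_T$, and let $N'$ be its noise term with integrand $\omega_r/\eta$. Put
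\[
\tilde\phi=(\phi^2+\eta^{-2}\omega_r^2)^{1/2},\qquad\tilde v=(v^2+\eta^{-2}\omega_r^2)^{1/2}.
\]
Then $|\tilde\phi-\tilde v|\le\omega_r\le\eta\tilde v$. Consider the noise that equals $(\phi\dot W+\eta^{-1}\omega_r\dot W')/\tilde\phi$ where $\tilde\phi>0$, and $\dot W$ elsewhere. By L\'evy's theorem it is white in the joint filtration, and $N^\phi+N'$ is its noise term with integrand $\tilde\phi$. Independence, \eqref{compup} and Anderson's inequality give
\[
P\big([k+N^\phi]_i\le\e\big)\,P\big([N']_i\le\eta\e\big)\le P\big([N^{(1-\eta)v}]_i\le(1+\eta)\e\big)^{1/\lambda_\eta}.
\]
By Theorem \ref{weyl}, the upper limit in the statement is at most
\[
-\lambda_\eta^{-1}\Big(\frac{1-\eta}{1+\eta}\Big)^p\kappa_i\|v\|_p^p+\kappa_i\eta^{-2p}\|\omega_r\|_p^p .
\]
Let $r\to0$ and then $\eta\to0$.
\end{proof}

\subsection{Upper bound in Theorem \ref{partial}(b)}
The function $\mathcal J(t)=\inf_b\int_\T|\sigma(t,x,b)|^pdx$ is continuous. Fix $0<\eta<1$. By the Arzel\`a--Ascoli theorem, the family $\{|\sigma(t,\cdot,b)|\}_{t,b}\subset C(\T)$ has a finite subfamily $\mathcal V$ that is $\eta\cl/2$-dense in it. Choose $r>0$ so that $\sigma$ changes by at most $\eta\cl/2$ when $t$ changes by at most $r$ and $b$ by at most $2r$.

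Put $n=\lceil\delta^{-7/4}\rceil$, $\ell=T/n$ and $t_j=j\ell$. The mean $\bar u(t)=\int_\T u(t,x)\,dx$ is a martingale with $d\langle\bar u\rangle\le\cu^2dt$. Define
\[
A_j=\big\{[u]_{1,[t_j,t_{j+1}]\times\T}\le\e\big\},\qquad B_j=\Big\{\sup_{t_j\le t\le t_{j+1}}|\bar u(t)-\bar u(t_j)|\le r\Big\}.
\]
Choose an $\F_{t_j}$-measurable $v_j\in\mathcal V$ within $\eta\cl/2$ of $|\sigma(t_j,\cdot,\bar u(t_j))|$. Then $\int_\T v_j^p\ge(1-\eta)^p\mathcal J(t_j)$.

For small $\e$, on $A_j\cap B_j$ we have $\big||\sigma(t,x,u)|-v_j(x)\big|\le\eta v_j(x)$ throughout the strip. Replace the integrand by $v_j$ at all points where this inequality fails. This does not alter the noise term on $A_j\cap B_j$. Now restart at $t_j$ and apply the conditional form of \eqref{compup}, separately for each possible value of $v_j$. Bounding $P(B_j^c\mid\F_{t_j})$ by the exponential martingale inequality, we obtain
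\[
P(A_j\mid\F_{t_j})\le2e^{-r^2/(2\cu^2\ell)}+\pi_\e\big((1-\eta)v_j\big)^{1/\lambda_\eta}.
\]
We have $\ell/\delta^2\to\infty$ and $\ell\e^{-p}=o(1/\ell)$. Since $\mathcal V$ is finite, Lemma \ref{strip} shows that for small $\e$ and all $j$,
\[
P(A_j\mid\F_{t_j})\le3\exp\big(-\lambda_\eta^{-1}(1-\eta)^{2p+1}\kappa_1\e^{-p}\ell\mathcal J(t_j)\big).
\]
Multiply over $j<n$, note that $n=o(\e^{-p})$, and let $\e\to0$ and then $\eta\to0$.\qed

\section{Lower bounds}\label{s:low}

\subsection{Bounded integrands and the lower bound in Theorem \ref{order}}

\begin{prop}\label{deg}
Let $\phi$ be predictable, with $|\phi|\le M$ and $\|\phi\|_2^2\le B$ for constants $M$ and $B$. Then for all $T>0$ and $0<\e\le M$,
\[
P\big([N^\phi]_0\le\e\big)\ge\exp\big(-C(\theta)M^{p-2}B\e^{-p}\big).
\]
\end{prop}

Theorem \ref{order}(a) follows from this and \eqref{flow}. One takes $M=\max(\cu,1)$, $B=M^2T$, and $(1-\varrho)\e$ in place of $\e$.

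We will prove the following rescaled statement. There are $C_*\ge3$ and $C$, depending only on $\theta$, such that on any circle $\R/n\Z$ with $n\ge3$, and for any time horizon $T$,
\begin{equation}\label{scaled}
|\phi|\le1\ \text{ and }\ \|\phi\|_2^2\le B\quad\Longrightarrow\quad P\big([N^\phi]_0\le C_*\big)\ge e^{-CB}.
\end{equation}
To deduce the proposition, apply \eqref{scaled} to $M^{-1}n^{1/2}N^\phi(t/n^2,x/n)$ with $n=\lceil(C_*M/\e)^{1/\theta}\rceil$. The semi-norm of this field is $M^{-1}n^\theta[N^\phi]_0$, and its integrand has squared norm at most $n^3B/M^2$. For the rest of this subsection we work on $\R/n\Z$, and all constants depend only on $\theta$.

The idea is as follows. A change of measure can push the solution only where $\phi\ne0$. We therefore let a bounded feedback push at a rate proportional to the local size of $\phi^2$. We then confine the remaining noise so that its large-scale effect is a source of at most the same size. The maximum principle controls the sum of the two.

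\emph{The construction.} Let $J$ range over the dyadic intervals of length $|J|\le1$. Those of length $1$ are called cells and are written $I=[x_I,x_I+1)$. Let $\Lambda_J^+$ be the affine function on $J$ that is $0$ at the left endpoint and $1$ at the right one, and let $\Lambda_J^-=1-\Lambda_J^+$ on $J$. Both are extended by zero. Put
\[
a_J(t)=\frac1{|J|}\int_J\phi(t,x)^2dx\in[0,1],\qquad d_J=|J|^{-2}\ \text{ if }|J|<1,\qquad d_I=a_I\ \text{ for cells}.
\]
Let $\chi_I^+=4\Lambda_I^+-2\Lambda_I^-$ and $\chi_I^-=4\Lambda_I^--2\Lambda_I^+$. They satisfy $|\chi_I^\pm|\le4$, $\int\chi_I^\pm\Lambda_I^\pm=1$ and $\int\chi_I^\pm\Lambda_I^\mp=0$. Write $\mathsf Af(t,x)=\frac12\int_{x-1}^{x+1}f(t,y)\,dy$.

Let $K\ge1$ be the constant found in Lemma \ref{confine} below, and put $L=16K$. Define a feedback $b$, a noise $\widetilde W$, processes $Y_J^\pm$ started at $0$, and fields $F$ and $U$ by
\begin{gather*}
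b=\operatorname{sign}U(j,x_I)\ \text{ on }(j,j+1]\times I,\quad j=0,1,\dots,\qquad \widetilde W(dz)=W(dz)+Lb\phi\,dz,\\
dY_J^\pm=\int\Lambda_J^\pm\phi\,\widetilde W(dt\,dx)-d_JY_J^\pm\,dt,\\
F=\sum_{I,\pm}a_IY_I^\pm\chi_I^\pm-L\,\mathsf A(b\phi^2),\qquad \partial_tU=\tfrac12\partial_x^2U+F,\quad U(0,\cdot)=0 .
\end{gather*}
These relations determine all the objects by induction on $j$, and $b$ is predictable. Let
\[
\Omega_0=\big\{|Y_J^\pm(t)|\le K|J|^{1+\alpha}\ \text{ for all }J,\ \pm\text{ and }t\le T\big\}.
\]

\begin{lem}\label{confine}
For a suitable $K=K(\theta)$ we have $P(\Omega_0)\ge e^{-CB}$.
\end{lem}
\begin{proof}
Under $\widetilde P=P^{-Lb\phi}$ the noise $\widetilde W$ is white. Fix an even integer $m>3/\theta$. The process $y_J^\pm=|J|^{-1-\alpha}Y_J^\pm$ satisfies $d\langle y_J^\pm\rangle\le|J|^{2\theta-2}a_J\,dt$. If $J$ lies in the cell $I$, then $d_J\ge|J|^{-2}a_J$ and $d_J\ge a_I$. By It\^o's formula and Young's inequality, the $\widetilde P$-drift of $y^m=(y_J^\pm)^m$ is at most
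\[
-md_Jy^m+|J|^{-2}a_J\big(y^m+C|J|^{m\theta}\big)\le-a_Iy^m+C|J|^{m\theta-2}a_J .
\]
For a fixed integer $j_0$, let $\Phi_I$ be the sum of $(y_J^\pm)^m$ over both signs and all $J\subset I$ with $|J|\ge2^{-j_0}$. The sum of $a_J$ over the $J\subset I$ of length $r$ is $a_I/r$. Since $m\theta>3$, the drift of $\Phi_I$ is at most $a_I(K-\Phi_I)$ for some $K\ge1$ depending only on $\theta$. In particular $K$ does not depend on $j_0$ or $L$. It follows that
\[
S_I(t)=\exp\Big(\int_0^ta_I\Big)\big(K-\Phi_I(t)\big)
\]
is a local submartingale. Its martingale part is an integral against the noise in $I$ alone, so the martingale parts for different cells are orthogonal.

Let $\tau$ be the first time at which some $\Phi_I$ equals $K$. Up to $\tau$ all the $S_I$ are nonnegative, so $\prod_IS_I(t\wedge\tau)$ is a local submartingale. It starts at $K^n$, vanishes at $\tau$, and is bounded by $K^ne^B$. Hence $\widetilde P(\tau>T)\ge e^{-B}$. These events decrease in $j_0$, and their intersection lies in $\Omega_0$. Thus $\widetilde P(\Omega_0)\ge e^{-B}$, and \eqref{gir} with $s=2$ gives $P(\Omega_0)\ge e^{-(2+L^2)B}$.
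\end{proof}

\begin{lem}\label{maxp}
On $\Omega_0$ we have $|F|\le24K$ and $[U]_0\le C$.
\end{lem}
\begin{proof}
On a cell $I$, the first term of $F$ is at most $8Ka_I$ in absolute value. This gives the bound on $F$, and so $K':=\|U\|_\infty$ is finite.

Let $z=(t,x)$ and $z'=(s,y)$ with $s\le t$ and $|z-z'|\le2$. For $\ell\ge1$ use Duhamel's formula from time $\max(s-\ell,0)$, together with the bound
\[
\|G_{t-r}(x-\cdot)-G_{s-r}(y-\cdot)\|_{L^1}\le C|z-z'|(s-r)^{-1/2},\qquad r<s .
\]
This gives
\begin{equation}\label{lip}
|U(z)-U(z')|\le C|z-z'|\big(K'\ell^{-1/2}+K\ell^{1/2}\big).
\end{equation}
Fix $\ell$ so large that the right side is at most $K'':=K'/4+C_1$, where $C_1$ depends only on $\theta$.

Suppose $t>0$, $x\in I$ and $U(t,x)>K''$. Then $U>0$ at every point of the domain within distance $2$ of $(t,x)$. So $b(t,\cdot)=1$ on $[x-1,x+1]$, an interval that contains $I$. Therefore $F(t,x)\le8Ka_I-\frac L2a_I=0$. For almost every $t$ it follows that
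\[
\frac d{dt}\int(U-K'')_+^2\,dx\le2\int(U-K'')_+F\,dx\le0 .
\]
Hence $U\le K''$. The same argument applies to $-U$, so $K'\le K'/4+C_1$. This bound on $K'$ and \eqref{lip} give $[U]_0\le C$.
\end{proof}

Extend all fields periodically in space, and by zero to negative times. For $R\in2^\Z$, a \emph{test function of scale $R$} is a smooth $f$ on $\R^2$ that vanishes for $t\ge T$, is supported in a ball of radius $3R$, and satisfies $|\partial_t^j\partial_x^lf|\le R^{-2j-l}$ for $j\le1$ and $l\le2$. Put
\[
\xi(f)=\int f\phi\,d\widetilde W,\qquad \Xi(f)=\int f\phi\,dW-\int fF=\xi(f)-\int f\,(Lb\phi^2+F).
\]

\begin{lem}\label{test}
For each test function $f$ of scale $R$, we have $|\Xi(f)|\le CR^{1+\alpha}$ almost surely on $\Omega_0$.
\end{lem}
\begin{proof}
Suppose $g=\sum_{|J|=r,\pm}g_J^\pm(t)\Lambda_J^\pm(x)$ with smooth coefficients that vanish at $T$. Integration by parts gives
\begin{equation}\label{ibp}
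\xi(g)=\sum_{|J|=r,\pm}\int_0^T\big(d_Jg_J^\pm-\partial_tg_J^\pm\big)Y_J^\pm\,dt .
\end{equation}
Let $\Pi_rf$ be the piecewise affine interpolation of $f$ in $x$ on the grid $r\Z$, and let $r_0=\min(R,1)$. Then $f-\Pi_{r_0}f$ is the sum in $L^2$ of $(\Pi_r-\Pi_{2r})f$ over dyadic $r<r_0$. Each summand has $O(R/r)$ nonzero coefficients. These are $O(r^2R^{-2})$, have time derivatives $O(r^2R^{-4})$, and are supported in a time interval of length $O(R^2)$. By \eqref{ibp}, on $\Omega_0$,
\[
|\xi(f-\Pi_{r_0}f)|\le C\sum_{r<r_0}\frac Rr\cdot R^2\cdot R^{-2}\cdot r^{1+\alpha}\le CRr_0^\alpha\le CR^{1+\alpha}.
\]

If $R\le1$, then \eqref{ibp} also gives $|\xi(\Pi_Rf)|\le CR^{1+\alpha}$. Moreover $|\Xi(f)-\xi(f)|\le CR^3\le CR^{1+\alpha}$, because $F$ and $b\phi^2$ are bounded.

If $R>1$, let $f_I^\pm$ be the coefficients of $\Pi_1f$. The choice of $\chi_I^\pm$ gives $\int(\Pi_1f)\chi_I^\pm dx=f_I^\pm$. By \eqref{ibp} and the definition of $F$,
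\[
\Xi(f)=\xi(f-\Pi_1f)-\sum_{I,\pm}\int_0^T\Big(\partial_tf_I^\pm+a_I\int(f-\Pi_1f)\chi_I^\pm dx\Big)Y_I^\pm\,dt+L\int b\phi^2(\mathsf Af-f).
\]
The functions $\partial_tf$, $f-\Pi_1f$ and $\mathsf Af-f$ are $O(R^{-2})$ and are supported in a ball of radius $O(R)$. So the last two terms are $O(R)$.
\end{proof}

\begin{proof}[Proof of \eqref{scaled}]
We use the usual dyadic proof of the Schauder estimate; see \cite[Section 5]{Hai}. A smooth partition of unity gives $\Gamma_0=\sum_{R\in2^\Z}\Gamma_R$. Here the $\Gamma_R\ge0$ are rescalings of one smooth function, and $\Gamma_R$ is supported in $\{R/2\le|z|\le2R,\ t\ge0\}$. Then
\[
(N^\phi-U)(z)=\sum_R\Xi\big(\Gamma_R(z-\cdot)\big),
\]
with convergence in probability. Up to a constant factor, $R\,\Gamma_R(z-\cdot)$ is a test function of scale $R$. The same is true of $R^2\rho^{-1}\big(\Gamma_R(z-\cdot)-\Gamma_R(z'-\cdot)\big)$ when $\rho=|z-z'|\le R$. By Lemma \ref{test}, almost surely on $\Omega_0$,
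\[
|(N^\phi-U)(z)-(N^\phi-U)(z')|\le C\sum_{R<\rho}R^\alpha+C\rho\sum_{R\ge\rho}R^{\alpha-1}\le C\rho^\alpha .
\]
By continuity this holds for all pairs at once. Lemma \ref{maxp} then gives $[N^\phi]_0\le C_*$ on $\Omega_0$, and Lemma \ref{confine} completes the proof.
\end{proof}

\subsection{The exact lower bound}
We return to the circle $\T$.

\begin{prop}\label{low}
In the setting of Section \ref{setting}, suppose that $k=Gw_0+k'$, where
\[
\limsup_{\e\to0}\HO(w_0)/\e<1,\qquad k'(0,\cdot)=0,\qquad [k']_0=o(\e).
\]
Then $\liminf_{\e\to0}\e^p\log P([w]_i\le\e)\ge-\kappa_i\|v\|_p^p$ for $i=0,1,2$.
\end{prop}
\begin{proof}
We may assume that $v\in L^p(D)$ and that $\HO(w_0)\le\varrho\e$ with $0<\varrho<1$. Fix $0<\eta<(1-\varrho)/3$, $0<\tau<T/2$ and $0<r<1$. Let $\mathcal K$ be the symmetric convex set of $f\in C(D)$ with
\[
[f]_i\le(1-2\eta)\e,\qquad[f]_{0,[0,2\tau]\times\T}\le\eta\e,\qquad\|f\|_\infty\le\e/|\log\e| .
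\]

We claim that for small $\e$,
\begin{equation}\label{glue}
[Gw_0+f]_i\le(1-\eta)\e\qquad\text{for all }f\in\mathcal K .
\end{equation}
For times in $[\tau,T]$ we have $|Gw_0(z)-Gw_0(z')|\le C_\tau\e|z-z'|$. Choose $s\le\sqrt\tau$ with $C_\tau s^{1-\alpha}\le\eta$, and consider a pair $z,z'$ entering the definition of $[\,\cdot\,]_i$. If $|z-z'|\ge s$, the H\"older quotient of $Gw_0+f$ is at most $(\varrho+o(1))\e$ by \eqref{flow}. Otherwise either both times are at most $2\tau$, or both are at least $\tau$. The quotient is then at most $(\varrho+\eta)\e$ or $(1-2\eta)\e+\eta\e$, respectively. This proves \eqref{glue}.

Take $\phi$ from \eqref{stop} and split it along the deterministic set $A=\{\omega_r<\eta v\}$. On $A$ we have $(1-\eta)v\le|\phi|\le(1+\eta)v$. Off $A$ we have $|\phi|\le2\omega_r/\eta$. Let
\[
\mathcal A=\big\{[N^{\phi\one_{A^c}}]_0\le\eta\e/2\big\}.
\]
On $\{N^{\phi\one_A}\in\mathcal K\}\cap\mathcal A$ and for small $\e$, we have $\|k+N^\phi\|_\infty<r$. By \eqref{glue} we also have $[k+N^\phi]_i\le\e$ there. Hence $[w]_i\le\e$ on this event, by \eqref{stop}.

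If an admissible $\beta$ vanishes off $A$, then $N^{\phi\one_{A^c}}$ is also the noise term of $\phi\one_{A^c}$ for the $P^\beta$-white noise $\dot W-\beta$. Proposition \ref{deg}, applied under $P^\beta$, gives
\[
P^\beta(\mathcal A)\ge\exp(-C_\eta\|\omega_r\|_2^2\e^{-p}),
\]
where $C_\eta$ does not depend on $r$ or $\beta$. Apply Proposition \ref{comp}(a) with the deterministic function $(1+\eta)v\one_A$, and then Anderson's inequality. This yields
\[
P\big([w]_i\le\e\big)\ge P\big(N^{(1+\eta)v}\in\mathcal K\big)^{\lambda_\eta}\exp\big(-C_\eta\|\omega_r\|_2^2\e^{-p}\big).
\]
Separate the three conditions defining $\mathcal K$ by Gaussian correlation. Use Theorem \ref{weyl} for the first and Lemma \ref{clr} for the other two. Since $q<p$,
\[
\limsup_{\e\to0}-\e^p\log P\big(N^{(1+\eta)v}\in\mathcal K\big)\le\kappa_i\Big(\frac{1+\eta}{1-2\eta}\Big)^p\|v\|_p^p+C\eta^{-p}\int_0^{2\tau}\!\!\int_\T v^p .
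\]
Let $r\to0$, then $\tau\to0$, and finally $\eta\to0$.
\end{proof}

\subsection{Lower bound in Theorem \ref{partial}(b)}
For continuous $h:D\to\R$ put
\begin{equation}\label{data}
v(z)=|\sigma(z,h(z))|,\qquad\omega_r(z)=\sup_{|b|\le r}|\sigma(z,h(z)+b)-\sigma(z,h(z))| .
\end{equation}
Under Assumption \ref{A1} we have $v\in L^{p_0}(D)$, and the $\omega_r$ are uniformly bounded and tend to zero pointwise. Hence $w=u-h$ and $\psi=\sigma(\cdot,u)$ fit the setting of Section \ref{setting} whenever $\|u_0-h(0,\cdot)\|_\infty\to0$.

Now assume the hypotheses of Theorem \ref{partial}(b). Let $h=h(t)$ be smooth with $h(0)=a$, and put $\beta=h'/\sigma(\cdot,u)$. Then $\|\beta\|_2$ is bounded uniformly in $\e$. Under $P^\beta$, the field $u-h$ is the sum of $G(u_0-a)$ and the noise term of $\sigma(\cdot,u)$ for the white noise $\dot W-\beta$. Also $[u-h]_1=[u]_1$. Proposition \ref{low} and \eqref{gir}, with $s\downarrow1$, give
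\[
\liminf_{\e\to0}\e^p\log P\big([u]_1\le\e\big)\ge-\kappa_1\int_D|\sigma(t,x,h(t))|^p\,dx\,dt .
\]
The infimum of the integral over such $h$ is $\int_0^T\mathcal J(t)\,dt$. Indeed, by uniform continuity a step function $h$ comes arbitrarily close to this value. As $\sigma$ is bounded, we may smooth it and impose $h(0)=a$ by changing it on a set of small measure.\qed

\section{Proof of Theorem \ref{main}}\label{s:main}

Take $h\equiv a$ in \eqref{data}. Then
\[
w=u-a=G(u_0-a)+N^{\sigma(\cdot,u)},\qquad v=|\sigma(\cdot,\cdot,a)|,\qquad [w]_i=[u]_i .
\]
Condition \eqref{init} gives the first part of \eqref{near}. It also gives the hypotheses of Proposition \ref{low}, with $w_0=u_0-a$ and $k'=0$. Propositions \ref{up} and \ref{low} therefore show that
\[
\lim_{\e\to0}\e^p\log P([u]_i\le\e)=-\kappa_i\|v\|_p^p,\qquad i=0,2 .
\]
The case $i=0$ is Theorem \ref{main}, and the case $i=2$ is Theorem \ref{partial}(a).\qed

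\section{Some extensions}\label{s:ext}

Two-sided bounds for balls centered at a function $h$ were given in \cite[Section 8]{FJK}. For elliptic coefficients the exact rate can be found as soon as $h$ is slightly more regular than the solution.

\begin{thm}\label{support}
Let Assumptions \ref{A1} and \ref{A2} hold. Let $h:D\to\R$ satisfy $\sup_{|z-z'|\le r}|h(z)-h(z')|=o(r^{1/2})$ as $r\to0$. Suppose that $w_0=u_0-h(0,\cdot)$ satisfies $\|w_0\|_\infty\to0$ and $\limsup_{\e\to0}\HO(w_0)/\e<1$. Then for $i\in\{0,2\}$,
\[
\lim_{\e\to0}\e^{3/\theta}\log P\big([u-h]_i\le\e\big)=-\kappa_i\int_0^T\!\!\int_\T|\sigma(t,x,h(t,x))|^{3/\theta}\,dx\,dt .
\]
\end{thm}
\begin{proof}
Use \eqref{data}. The upper bound is Proposition \ref{up} with $k=Gu_0-h$.

For the lower bound, let $\tilde h=h-G(h(0,\cdot))$, extended by zero to negative times. By dominated convergence in the heat convolution, its parabolic modulus of continuity $\varpi$ also satisfies $\varpi(r)=o(r^{1/2})$. Let $h_\delta$ be the convolution of $\tilde h$ with a smooth probability density rescaled to $(0,\delta^2)\times(-\delta,\delta)$. Then $h_\delta(0,\cdot)=0$, and $g=(\partial_t-\frac12\partial_x^2)h_\delta$ satisfies $|g|\le C\delta^{-2}\varpi(\delta)$. The increments of $k'=h_\delta-\tilde h$ are at most $2\varpi(\min(|z-z'|,\delta))$. Hence
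\[
\|g\|_2^2=o(\delta^{-3})=o(\e^{-p}),\qquad[k']_0\le2\sup_{r\le\delta}r^{-\alpha}\varpi(r)=o(\e).
\]
Put $\beta=g/\sigma(\cdot,u)$. Under $P^\beta$, the field $u-h$ is the sum of $Gw_0+k'$ and the noise term of $\sigma(\cdot,u)$ for $\dot W-\beta$. Apply Proposition \ref{low}, and then \eqref{gir} with $B=\|g\|_2^2/\cl^2$ and $s\downarrow1$.
\end{proof}

\begin{rem}
Proposition \ref{comp} also gives the right orders at a fixed time and at a fixed point. Let $u_0$ be constant and let Assumption \ref{A2} hold. The probability that $\HO(u(T,\cdot))\le\e$ then lies between fixed powers of the same probabilities for $\sigma\equiv\cu$ and $\sigma\equiv\cl$. By \cite[Theorem 1.5]{FJK}, the latter have logarithms of exact order $-\e^{-1/\theta}$ as $\e\to0$, and so the same is true for $u$. For the temporal semi-norm at a fixed point, the same argument gives the order $-\e^{-2/\theta}$. For coefficients depending on $u$, \cite[Theorem 1.6]{FJK} gave upper bounds only.
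\end{rem}

\end{document}
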